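\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Mcat}{Mcat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\Msecat}{Msecat}
\DeclareMathOperator{\Hsecat}{Hsecat}
\DeclareMathOperator{\MTC}{MTC}
\DeclareMathOperator{\HTC}{HTC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Sectional category beyond Poincar\'e duality]{Rational approximations of sectional category beyond Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrasquel-Vera, Kahl, and Vandembroucq proved that the invariants $\Msecat$ and $\Hsecat$ agree for fibrations over rational Poincar\'e duality spaces. We determine all simply connected base spaces of finite type with this property. We also show that $\Msecat$ exceeds $\Hsecat$ by at most the number of degrees in which Poincar\'e duality fails in the base, and that this bound is optimal.
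\end{abstract}

\maketitle

\section{Introduction}

A fibration $p\colon E\to X$ has sectional category $\secat(p)\leq n$ if $X$ is the union of $n+1$ open sets over which $p$ has sections \cite{schwarz}. The Lusternik-Schnirelmann category and Farber's topological complexity \cite{Farber} are special cases. Rational homotopy theory provides two lower bounds, $\Hsecat(p)\leq\Msecat(p)$, which extend the Toomer invariant $e_0$ and the module category $\Mcat$ to fibrations.

F\'elix, Halperin, and Lemaire \cite{FHL} proved that $\Mcat=e_0$ for simply connected Poincar\'e duality complexes. Carrasquel-Vera, Kahl, and Vandembroucq \cite{CKV} then showed that $\Msecat(p)=\Hsecat(p)$ whenever $H^*(X;\Q)$ is a Poincar\'e duality algebra. For other bases, the module invariants can be studied through cohomology with coefficients in the dual of a model \cite{FHL,CPV}, but the difference between $\Msecat$ and $\Hsecat$ may be infinite \cite{FHT83}. In this paper we find the exact hypothesis under which the theorem of \cite{CKV} holds, and we give an optimal bound for the difference.

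Let $H$ be a commutative graded algebra of finite type with $H^0=\Q$. Elements, ideals, and linear maps are always homogeneous. We say that $H$ satisfies \emph{weak Poincar\'e duality} if
\begin{itemize}
\item[(P1)] any two nonzero ideals of $H$ have a nonzero intersection;
\item[(P2)] every $H$-linear map of positive degree from an ideal of $H$ to $H$ is the multiplication by an element of $H$.
\end{itemize}
For finite dimensional algebras this is Poincar\'e duality. The condition also holds for the cohomology of infinite dimensional spaces such as $\mathbb{C}P^\infty$, $\mathbb{H}P^\infty$, $\mathbb{C}P^\infty\times S^2$, and $SU$. In Sections \ref{suff} and \ref{nec} we prove:

\begin{thm}\label{main}
Let $X$ be a simply connected CW complex of finite type. Then $\Msecat(p)=\Hsecat(p)$ for every fibration $p\colon E\to X$ if and only if $H^*(X;\Q)$ satisfies weak Poincar\'e duality. The ``if'' part holds for every path-connected space $X$ of finite type.
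\end{thm}

In particular, the property depends only on the cohomology algebra of $X$. The harder part is the necessity. It has an analogue in ring theory, due to Menal and V\'amos \cite{MV}: an algebra over a field that is pure in all its (not necessarily commutative) ring extensions is self FP-injective. In our setting the extensions are commutative and differential, and adjoining the solution of a linear equation may kill Massey products. Lemma \ref{chain} is our means of controlling this.

Define the \emph{duality defect} $\delta(X)$ as the minimum, over all $n$ and all $z\in H_n(X;\Q)$, of the number of integers $i$ for which
$$\cap\, z\colon H^i(X;\Q)\to H_{n-i}(X;\Q)$$
is not bijective. Thus $\delta(X)=0$ means Poincar\'e duality. In Section \ref{defect} we prove:

\begin{thm}\label{bound}
Let $p\colon E\to X$ be a fibration over a simply connected CW complex of finite type. Then
$$\Hsecat(p)\leq \Msecat(p)\leq \Hsecat(p)+\delta(X).$$
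For all integers $h,k\geq 0$ there is a fibration $p$ over a finite simply connected complex $X$ with $\delta(X)=k$, $\Hsecat(p)=h$, and $\Msecat(p)=h+k$.
\end{thm}

Section \ref{appl} records the consequences for L.-S. category and topological complexity.

As in \cite{CKV}, spaces are compactly generated Hausdorff and fibrations are surjective. Total spaces need not be connected; we use this freedom for the necessity of (P1) and in the examples of Theorem \ref{bound}. The ground field is $\Q$, and \emph{finite type} refers to rational cohomology. For Sullivan models and semifree modules we refer to \cite{RHT}.

\section{DGA modules, $\Msecat$, and $\Hsecat$}

\subsection{DGA modules}\label{modules}

Let $A$ be a commutative cochain algebra with $A^0=\Q$, and put $H=H(A)$. We work in the homotopy category of $\Z$-graded differential $A$-modules. It is triangulated and, up to equivalence, invariant under quasi-isomorphisms of $A$. We write $[M,N]^*$ for the graded $H$-module of maps in this category and $[M,N]$ for its part of degree $0$. Tensor products of $A$-modules are derived and taken over $A$. Suspensions are defined by $(s^{-n}M)^i=M^{i-n}$. A map is a \emph{ghost} if it is zero in cohomology.

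A \emph{homotopy retraction} of $A\to N$ is a retraction in the homotopy category. If $I\xrightarrow{f}A\to N$ is an exact triangle, we call $f$ the \emph{fibre} of $A\to N$. Then $A\to N$ has a homotopy retraction if and only if $f=0$, and it is injective in cohomology if and only if $f$ is a ghost.

We use two standard facts.
\begin{itemize}
\item[(a)] If $H^{<2}(I)=0$ and $H^{\geq 2}(N)=0$, then $[I,N]=0$. Indeed, $I$ has a semifree resolution with generators of degree at least $2$.
\item[(b)] For every injective graded $H$-module $\mathcal E$ there is an $A$-module $\widehat{\mathcal E}$ with cohomology $\mathcal E$ such that $[N,\widehat{\mathcal E}]\to\Hom_H(H(N),\mathcal E)^0$ is bijective for all $N$. This is an instance of Brown representability \cite{Neeman}.
\end{itemize}

\subsection{The invariants $\Msecat$ and $\Hsecat$}

Let $j^np\colon \ast^n_XE\to X$ be the fibrewise join of $n+1$ copies of the fibration $p\colon E\to X$. Following \cite{FGKV,CKV}, $\Msecat(p)$ is the least $n$ for which $A_{PL}(j^np)$ has a homotopy retraction of $A_{PL}(X)$-modules, and $\Hsecat(p)$ is the least $n$ for which $H^*(j^np)$ is injective. Both may be infinite, and $\Hsecat(p)\leq\Msecat(p)$.

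\section{Fibrations over weak Poincar\'e duality spaces}\label{suff}

\subsection{Weak Poincar\'e duality}\label{weak}

Condition (P2) is Baer's criterion for injectivity, restricted to positive degrees. To avoid signs we let maps act on the right, so that an $H$-linear map $\varphi\colon J\to H$ satisfies $\varphi(ha)=h\varphi(a)$. Then (P2) asks for a solution $\tau\in H^{|\varphi|}$ of the system $a\tau=\varphi(a)$, $a\in J$. Since $H^{|\varphi|}$ is finite dimensional, \emph{a linear system in one unknown has a solution as soon as all its finite subsystems have one.}

Note also that an infinite dimensional algebra satisfying (P1) has no nonzero finite dimensional ideal, since such an ideal would miss $H^{>m}$ for large $m$.

We call $H$ \emph{periodic} if there is a non-zero-divisor $v\in H^+$ such that $H^{>0}=H[v^{-1}]^{>0}$.

\begin{lem}\label{periodic}
If $H$ satisfies \textup{(P1)} and is finite dimensional or periodic, then $H$ satisfies \textup{(P2)}. A finite dimensional algebra satisfies \textup{(P1)} if and only if it is a Poincar\'e duality algebra.
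\end{lem}

\begin{proof}
Put $(\widetilde H,\Bbbk)=(H,\Q)$ in the first case and $(\widetilde H,\Bbbk)=(H[v^{-1}],\Q[v^{\pm1}])$ in the second. The algebra $\widetilde H$ is finite dimensional over the graded field $\Bbbk$. By (P1) it has a smallest nonzero ideal. A $\Bbbk$-linear form that does not vanish on this ideal defines an injective, hence bijective, $\widetilde H$-linear map $\widetilde H\to\Hom_\Bbbk(\widetilde H,\Bbbk)$. Thus $\widetilde H$ is self-injective. A map as in (P2) is therefore the multiplication by an element of $\widetilde H^{>0}=H^{>0}$.

In the finite dimensional case the above bijection is Poincar\'e duality. Conversely, every nonzero ideal of a Poincar\'e duality algebra contains the fundamental class.
\end{proof}

\begin{exs}
If $M$ is a Poincar\'e duality space of dimension at most $2m$, then $H^*(K(\Z,2m)\times M)$ is periodic and satisfies (P1). Hence it satisfies weak Poincar\'e duality. So does every algebra of finite type that is an increasing union of Poincar\'e duality subalgebras, because each finite subsystem can be solved in one of the subalgebras. This applies to $H^*(SU)$.
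\end{exs}

\begin{lem}\label{common}
Suppose that $H$ satisfies weak Poincar\'e duality. For each $m$ there is a nonzero $c_m\in H$ that is a multiple of every nonzero element of degree at most $m$.
\end{lem}

\begin{proof}
If $H$ is finite dimensional, take the fundamental class. Suppose it is not. By (P1) it suffices to treat the elements of a single space $U=H^j$.

For each nonzero $x\in U$ choose $h\in H$ such that $hx\neq0$ and $\dim hU$ is minimal. If $h'$ annihilates a nonzero element of $hU$, then $h'hx=0$ by minimality. Hence $\ann(y)\subset\ann(hx)$ for all $y\in U$ with $hy\neq0$. Finitely many of these elements $h$ have no common kernel on $U$. Let $c$ be a nonzero common multiple of the corresponding elements $hx$ and of some element of degree greater than $j$. For every nonzero $y\in U$ we have $\ann(y)\subset\ann(c)$. So $y\mapsto c$ defines a map $Hy\to H$ of positive degree, and (P2) gives $c\in yH$.
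\end{proof}

\begin{lem}\label{ghost}
Suppose that $H=H(A)$ satisfies \textup{(P2)}. If $H^{<2}(I)=0$, then every ghost $I\to A$ of degree $0$ is zero.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the injective hull of the graded module $H$, and let $t\in\mathcal E^{>0}$. By (P2) there is $t'\in H$ such that $at=at'$ whenever $at\in H$. Then $H(t-t')\cap H=0$, so $t=t'$. Thus $\mathcal E/H$ is concentrated in degrees $\leq0$.

Let $N\to A$ be the fibre of the map $A\to\widehat{\mathcal E}$ realizing $H\subset\mathcal E$. Then $H^{\geq2}(N)=0$. A ghost $I\to A$ factors through $N$ by fact (b) of Section \ref{modules}, and so it vanishes by fact (a).
\end{proof}

\subsection{Proof of the sufficiency in Theorem \ref{main}}

It is enough to apply the following theorem to the maps $j^np$.

\begin{thm}
Let $q\colon Y\to X$ be a map such that $H^*(X)$ satisfies weak Poincar\'e duality. If $H^*(q)$ is injective, then $A_{PL}(q)$ has a homotopy retraction of $A_{PL}(X)$-modules.
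\end{thm}

\begin{proof}
Let $A$ be the minimal model of $X$ and $H=H(A)$. The class $c_m$ of Lemma \ref{common} is nonzero on some path component $Y_m$ of $Y$. Hence $H^{\leq m}\to H^*(Y_m)$ is injective. Put
$$B=\prod_m A_{PL}(Y_m)\Big/\bigoplus_m A_{PL}(Y_m),\qquad Z=\prod_m\Q\Big/\bigoplus_m\Q\ \subset B^0 .$$
The map $A\to B$ factors through $A_{PL}(Y)$, so it suffices to find a homotopy retraction of $A\to B$.

Since $H^i$ is finite dimensional, $H^i\otimes_\Q Z=\prod_m H^i/\bigoplus_m H^i$. Therefore $A\otimes_\Q Z\to B$ is injective in cohomology, and it is bijective on $H^0$. Its fibre $g\colon I\to A\otimes_\Q Z$ is thus a ghost with $H^{<2}(I)=0$. Choose a linear form $\lambda$ on $Z$ with $\lambda(1)=1$. By Lemma \ref{ghost}, $(1\otimes\lambda)g=0$. Hence $1\otimes\lambda$ extends to a map $B\to A$, which is the required retraction.
\end{proof}

\section{Necessity of weak Poincar\'e duality}\label{nec}

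In this section $X$ is a simply connected CW complex of finite type such that
\begin{equation}\tag{$*$}
\Hsecat(p)=0\ \Longrightarrow\ \Msecat(p)=0\quad\text{for every fibration $p$ over $X$.}
\end{equation}
We put $H=H^*(X)$ and denote by $A$ any commutative model of $X$ with $A^0=\Q$. We often use the same letter for a cocycle and its class.

\subsection{Closed ideals}

By an \emph{$A$-algebra} we mean a $\Z$-graded commutative differential algebra $B$ with a morphism $A\to B$. Put
$$\kappa(B)=\ker\bigl(H\to H(B)\bigr).$$
Ideals of this form are called \emph{closed}, and $B$ is \emph{faithful} if $\kappa(B)=0$. A map of modules $f\colon I\to A$ \emph{dies} in $B$ if the composite $I\to B$ is zero in the homotopy category.

The closed ideals do not depend on the model $A$, as one sees by taking cofibrant replacements and extending scalars. In particular, given a cocycle $x$ of degree at least $2$, we may replace $A$ by $A\otimes\Lambda(\bar x,e)$ with $de=\bar x-x$, and $x$ by $\bar x$. We say that we \emph{make $x$ free}. Afterwards $x$ is a non-zero-divisor of $A$ if it is even, and its annihilator in $A$ is $xA$ if it is odd.

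We call $f\colon I\to A$ \emph{positive} if, once $I$ has been suspended so that $f$ has degree $0$, the module $I$ is semifree on finitely many generators of degree at least $2$. The mapping cone of $f$ is then a semifree extension $N_f=A\oplus(A\otimes V)$, where $V$ is finite dimensional and concentrated in positive degrees. Its differential extends to the Sullivan extension
$$B_f=A\otimes\Lambda V,\qquad\text{and we put}\quad K(f)=\kappa(B_f).$$
If $f$ dies in $B$, there is a morphism of $A$-algebras $B_f\to B$, so $K(f)\subset\kappa(B)$. The multiplication by a class $y\in H^+$ is positive, and $B_y=A\otimes\Lambda u$ with $du=y$. If $y$ is even, the Gysin sequence gives $K(y)=yH$.

The next lemma is the only place where $(*)$ is used directly.

\begin{lem}\label{descent}
\begin{itemize}
\item[(i)] Every faithful Sullivan extension $A\to A\otimes\Lambda W$ with finitely many generators, all of positive degree, has a homotopy retraction of $A$-modules. In particular, a positive map that dies in a faithful $A$-algebra is zero.
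\item[(ii)] Consider a system $a_i\tau=b_i$ with $a_i,b_i\in H$ and one unknown $\tau$ of positive degree. If it has a solution in $H(B)$ for some faithful $B$, then it has a solution in $H$.
\item[(iii)] Any two nonzero closed ideals have a nonzero intersection.
\end{itemize}
\end{lem}

\begin{proof}
(i) The extension is a model of a finite tower of principal fibrations over $X$ with fibres $K(\Q,n)$, $n\geq1$. Apply $(*)$ to this tower. For the second assertion take the extension $B_f$.

(ii) We may assume that the system is finite. We may also assume that $|a_i|>0$, since a nonzero scalar $a_i$ forces the solution to lie in $H$. Let $f$ be the positive map with cone
\begin{equation}\label{system}
N_f=A\oplus A\tau\oplus\bigoplus_iAu_i,\qquad d\tau=0,\quad du_i=a_i\tau-b_i .
\end{equation}
It dies in an $A$-algebra if and only if the system has a solution in the cohomology of that algebra. Now use (i).

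(iii) It suffices to show that $K(y_1)\cap K(y_2)\neq0$ for nonzero $y_1,y_2\in H^+$. Let $E_i\to X$ be the principal fibration classified by $y_i$. If the intersection is zero, then $E_1\amalg E_2\to X$ is injective in cohomology. By $(*)$ there is an $H$-linear retraction $r\colon H^*(E_1)\times H^*(E_2)\to H$. The scalars $r(1,0)$ and $r(0,1)$ have sum $1$. But $y_1r(1,0)=0$ and $y_2r(0,1)=0$, a contradiction.
\end{proof}

\begin{lem}\label{square}
Let $w\in A$ be a cocycle with $w^2=0$, and let $f\colon I\to A$ be a morphism of $A$-modules with values in $wA$. Then $f$ induces $\bar f\colon I/wI\to A$, and the cone of $\bar f$ is an $A$-algebra $B$ in which $f$ dies. It satisfies $\kappa(B)=\im H(\bar f)$.
\end{lem}

\begin{proof}
On $B=A\oplus s(I/wI)$ let the product of two elements of the second summand be zero. The Leibniz rule holds because the values of $\bar f$ annihilate $I/wI$. The rest follows from the exact triangle of the cone.
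\end{proof}

\begin{lem}\label{power}
Let $f$ be positive, and let $\ann(f)\subset H$ be the annihilator of $f\in[I,A]^*$. Each element of $K(f)$ is annihilated by a power of $\ann(f)$.
\end{lem}

\begin{proof}
An element $c\in K(f)$ vanishes in $H(A\otimes\Lambda^{\leq m}V)$ for some $m$. The module $A\otimes\Lambda^{\leq m}V$ is the $m$th symmetric power of $N_f$. Symmetrization maps it to $N_f^{\otimes m}$ and sends $1$ to $1^{\otimes m}$. So $c\cdot 1^{\otimes m}=0$ in $H(N_f^{\otimes m})$. For $h_1,\dots,h_m\in\ann(f)$ there are maps $\rho_i\colon N_f\to A$ with $\rho_i(1)=h_i$. Applying $\rho_1\otimes\dots\otimes\rho_m$ gives $ch_1\cdots h_m=0$.
\end{proof}

\begin{lem}\label{chain}
Let $f$ be a positive map such that $\im H(f)$ contains no nonzero closed ideal. If $x\in H^+$ and $x^2K(f)=0$, then $xK(f)=0$ and $xf=0$.
\end{lem}

\begin{proof}
Make $x$ free. Write $B=B_f$ and $B_j=A\otimes\Lambda^jV$. The differential of $B$ is $d_0+d_1$, where $d_0$ preserves $j$ and $d_1$ is the $A$-linear derivation, lowering $j$ by one, that is given on $V$ by $f$. Consider the differential subalgebras
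$$R_k=A\oplus\bigoplus_{1\leq j\leq k}xB_j\oplus\bigoplus_{j>k}x^2B_j\ \subset B,\qquad k\geq0 .$$
We show by induction that they are faithful.

If $x$ is odd, then $R_0=A$. Suppose that $x$ is even and that $c=d(a+x^2b)\in A$, with $a\in A$ and $b\in B$. Since $x$ is a non-zero-divisor, $db\in A$. Hence the class of $c$ lies in $x^2K(f)=0$. So $R_0$ is faithful in both cases.

Suppose that $R_k$ is faithful, and let $c=db\in A$ with $b\in R_{k+1}$. Let $\varepsilon$ be the derivation that multiplies $B_j$ by $j$. We have $d\varepsilon-\varepsilon d=d_1$ and $\varepsilon c=0$. The element $b-\varepsilon b/(k+1)$ has no component in $B_{k+1}$, so it lies in $R_k$. Its differential is $c-d_1b/(k+1)$. Therefore
\begin{equation}\label{euler}
(k+1)[c]=[d_1b]\quad\text{in }H(R_k).
\end{equation}

Let $\nabla\colon B\to B\otimes_A(N_f/A)=B\otimes_\Q V$ be the $A$-linear derivation with $\nabla v=1\otimes v$. It commutes with the differentials, as one checks on $V$. Since $\nabla c=0$, the element $\nabla b$ is a cocycle. It lies in $R_k\otimes_\Q V$, because $\nabla$ lowers the word length by one. Now $N_f/A$ is the suspension of $I$, and under this identification $d_1=(B\otimes f)\nabla$. So \eqref{euler} shows that $[c]$ lies in the image of
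$$H(R_k\otimes f)\colon H(R_k\otimes I)\to H(R_k).$$

Since $R_k^0=\Q$ and $H^1=0$, the morphism $A\to R_k$ has a Sullivan model $A\otimes\Lambda W$ with $W=W^{\geq1}$. This model is the directed union of its finitely generated Sullivan subextensions. For one of them, say $R$, the class $[c]$ lies in the image of $H(R\otimes f)$. The algebra $R$ is faithful, so Lemma \ref{descent}(i) gives a homotopy retraction $r\colon R\to A$. As $r\circ(R\otimes f)=f\circ(r\otimes I)$, we obtain $[c]\in\im H(f)$. Thus the closed ideal $\kappa(R_{k+1})$ is contained in $\im H(f)$, and it vanishes by hypothesis.

It follows that $A+xB=\bigcup_kR_k$ is faithful. Clearly $xK(f)\subset\kappa(A+xB)$, so $xK(f)=0$. Moreover $xf$ dies in $A+xB$, a null-homotopy being $v\mapsto\pm xv$. Lemma \ref{descent}(i) gives $xf=0$.
\end{proof}

\subsection{Proof of the necessity in Theorem \ref{main}}

For a cocycle $v\in A$ of positive even degree and $k\geq1$, let $\pi_k\colon L_k\to A$ be the fibre of the multiplication by $v^k$. The module $L_k$ is semifree on two generators, of degrees $0$ and $1-k|v|$. For any $g\colon I\to A$, the composite $g\circ(I\otimes\pi_k)$ is zero if and only if $g\in v^k[I,A]^*$.

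\begin{prop}\label{P1}
The algebra $H$ satisfies \textup{(P1)}.
\end{prop}

\begin{proof}
By Lemma \ref{descent}(iii) it suffices to show that, for nonzero $w\in H^+$, the ideal $wH$ contains a nonzero closed ideal. Suppose it does not. Then $w$ is odd. Put $K=K(w)$ and $P=H/\ann(K)$. By Lemma \ref{chain}, $P$ has no nonzero nilpotent element. We shall prove that $K=wH$, which is a contradiction.

Make $w$ free and put $C=A/wA$ and $G=H(C)$. The projection $B_w\to C$ is a quasi-isomorphism. The exact sequence $0\to C\xrightarrow{w}A\to C\to0$ gives the Wang sequence
$$\cdots\to H\to G\xrightarrow{\ \theta\ }G\xrightarrow{\ \sigma\ }H\to G\to\cdots.$$
Here $\sigma[g]=[wg]$ and $\sigma(G)=K$. The map $\theta$ is a derivation of even negative degree $1-|w|$, so it is locally nilpotent. Since $\sigma\theta=0$, we have
\begin{equation}\label{parts}
\sigma(\theta(g)h)=-\sigma(g\theta(h)).
\end{equation}
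Hence the ideal $J=\{g\in G:\sigma(gG)=0\}$ is $\theta$-stable, and both $\theta$ and $\sigma$ pass to $D=G/J$. The kernel of $H\to D$ is $\ann(K)$, so $P\subset\ker(\theta|_D)$.

\emph{Step 1: $P=\ker(\theta|_D)$.} Let $g\in A^+$ represent a class of $G$ with $\theta[g]\in J$. Apply Lemma \ref{square} to the multiplication by the cocycle $dg\in wA$. The resulting algebra $B$ has $\kappa(B)=\sigma(\theta[g]\,G)=0$. It contains an element $e$ with $de=dg$ and $we=0$. The class of $g-e$ solves the system
$$\sigma(h)\tau=\sigma(h[g]),\qquad h\in G.$$
By Lemma \ref{descent}(ii) there is a solution in $H$, and it has the same image in $D$ as $[g]$.

\emph{Step 2: $\theta=0$ on $D$.} Otherwise there is $y\in D$ with $v=\theta y\neq0$ and $\theta v=0$. By Step 1, $v\in P$, and we lift it to $H$. Its degree is positive because $\sigma(v)=0\neq\sigma(1)$, and even because $v$ is not nilpotent in $P$. We have $\theta^m(y^m)=m!\,v^m$. For $g\in D$ and large $m$, formula \eqref{parts} gives
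$$m!\,\sigma(v^mg)=\pm\sigma(y^m\theta^mg)=0.$$
Thus $K$ is a torsion $\Q[v]$-module.

For $k\geq1$, the image of $v\cdot\ann_G(v^k)$ in $D$ is $\theta$-stable and consists of nilpotent elements. If it were nonzero, it would contain a nonzero element of $\ker(\theta|_D)=P$. Hence $v\cdot\ann_G(v^k)\subset J$.

Let $c=\sigma(vg)\in vK$, represented by a cocycle in $wA$, and suppose that $|c|>k|v|$. The map $c\pi_k$ is positive. The image of $H(L_k/wL_k)\to G$ is $\ann_G(v^k)$. By Lemma \ref{square}, $c\pi_k$ therefore dies in an algebra $B$ with
$$\kappa(B)=\sigma\bigl(vg\cdot\ann_G(v^k)\bigr)=0.$$
So $c\pi_k=0$, that is, $c\in v^kH$. This proves that $vK\subset\Q[v]\cdot H^{\leq|v|}$. The torsion module $vK$ is thus finitely generated over $\Q[v]$, and a power of $v$ annihilates $K$. This is impossible, since $v$ is not nilpotent in $P$.

The two steps give $D=P$, and hence $K=\sigma(D)=wH$.
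\end{proof}

\begin{prop}\label{P2}
The algebra $H$ satisfies \textup{(P2)}.
\end{prop}

\begin{proof}
If $H^+$ contains a non-zero-divisor $v$, then $A[v^{-1}]$ is faithful. Lemma \ref{descent}(ii), applied to the equations $v^k\tau=b$, then shows that $H$ is periodic. By Proposition \ref{P1} and Lemma \ref{periodic} we may therefore assume that $H$ is infinite dimensional and that $H^+$ consists of zero divisors. Recall that $H$ then has no nonzero finite dimensional ideal.

Take two nonzero elements with product zero, and let $w$ be a nonzero common multiple of them. Then $w^2=0$ in $H$. We choose the model $A$ so that $w^2=0$ holds in $A$. This is automatic if $w$ is odd. If $w$ is even, take a Sullivan model of a morphism $\Lambda(w,\eta)\to A$, where $d\eta=w^2$, and extend scalars along the quasi-isomorphism $\Lambda(w,\eta)\to\Q[w]/(w^2)$.

Suppose that (P2) fails for a map $\varphi$. Then some finite system $a_i\tau=b_i$, with $a_i\in H^+$ and $b_i=\varphi(a_i)$, has no solution. The positive map $f\colon I\to A$ defined by \eqref{system} is nonzero. Every relation $\sum h_ia_i=0$ implies $\sum h_ib_i=0$, so $H\to H(N_f)$ is injective and $f$ is a ghost.

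By Lemma \ref{descent}(i), $K(f)\neq0$. By (P1) there is a nonzero $c\in K(f)\cap wH$. Using Lemma \ref{power}, we replace $c$ by a nonzero multiple annihilated by $\ann(f)$. Then
\begin{equation}\label{kills}
(\ann(f)+\ann(w))\,c=0 .
\end{equation}
No nonzero element of $H$ is annihilated by $H^+$, so $v_1v_2c\neq0$ for some $v_1,v_2\in H^+$. One of $v_1$, $v_2$, $v_1v_2$ is even. Hence there is an even $v\in H^+$ with $vc\neq0$.

Let $I'\to I\oplus s^{-|w|}A$ be the fibre of $(f,-w)\colon I\oplus s^{-|w|}A\to A$. The module $I'$ is semifree on finitely many generators of degree at least $1$. The map $f'=w\circ\mathrm{pr}_2\colon I'\to A$ takes values in $wA$. It is homotopic to $f\circ\mathrm{pr}_1$, so it is a ghost. If $hf'=0$, then $(0,hw)=h'(f,-w)$ for some $h'\in H$, and so $h\in\ann(f)+\ann(w)$. By \eqref{kills}, $Hc$ is a quotient of the module $Hf'\subset[I',A]^*$.

We claim that $vHf'$ is finitely generated over $\Q[v]$. Let $k\geq1$ and $h\in H$ with $|h|\geq k|v|$. Then
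$$g=hf'\circ(I'\otimes\pi_k)\colon I'\otimes L_k\to A$$
is a positive ghost with values in $wA$. By Lemma \ref{square}, $K(g)\subset\im H(\bar g)$. The map $v^k(I'\otimes\pi_k)$ is null-homotopic, and it remains so modulo $w$. Hence $v^kK(g)=0$. If $v^jK(g)=0$ with $j\geq2$, then Lemma \ref{chain} with $x=v^{j-1}$ gives $v^{j-1}K(g)=0$. So $v^2K(g)=0$, and the same lemma gives $vg=0$. This means that
$$vhf'\in v^k[I',A]^*.$$
Taking $k$ as large as possible, we obtain $vHf'\subset\Q[v]\cdot[I',A]^{<2|v|}$. The space $[I',A]^{<2|v|}$ is finite dimensional, and the claim follows.

The nonzero ideal $vHc$ is therefore finitely generated over $\Q[v]$. Its intersection with $\ann(v)$ is a finite dimensional ideal, and it is nonzero by (P1). This is a contradiction.
\end{proof}

Propositions \ref{P1} and \ref{P2} complete the proof of Theorem \ref{main}. Under the usual finiteness conditions the answer is particularly simple.

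\begin{cor}
Let $X$ be a simply connected CW complex of finite type.
\begin{itemize}
\item[(i)] If $X$ has finite rational cup-length, then $\Msecat=\Hsecat$ for all fibrations over $X$ if and only if $H^*(X)$ is a Poincar\'e duality algebra.
\item[(ii)] If the algebra $H^*(X)$ is finitely generated and infinite dimensional, then $\Msecat=\Hsecat$ for all fibrations over $X$ if and only if $H^*(X)$ is periodic and satisfies \textup{(P1)}.
\end{itemize}
\end{cor}

\begin{proof}
In (i), a longest nonzero product spans a one-dimensional ideal, so (P1) forces $H=H^*(X)$ to be finite dimensional. In (ii), (P1) implies that no nonzero element is annihilated by $H^+$. By prime avoidance there is then a non-zero-divisor $v\in H^+$, and (P2) for the ideals $v^kH$ says that $H$ is periodic. Now use Theorem \ref{main} and Lemma \ref{periodic}.
\end{proof}

\section{Fibrations over spaces of finite duality defect}\label{defect}

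\subsection{Joins and tensor powers}

Let $X$ be simply connected with model $A$, where $A^0=\Q$. Let $p\colon E\to X$ be a fibration, with $X$ and $E$ of finite type, and let $f\colon I\to A$ be the fibre of $A\to A_{PL}(E)$. Then the fibre of $A\to A_{PL}(\ast^n_XE)$ is
$$f^{n+1}:=f^{\otimes(n+1)}\colon I^{\otimes(n+1)}\to A .$$
This is the join model of \cite[Section 4]{FGKV}. It is stated there for simply connected $E$, but the argument is general. Indeed, for two such fibrations with algebras $B$ and $B'$, the Eilenberg-Moore theorem, applied componentwise, shows that $B\otimes B'$ models $E\times_XE'$. The join is therefore modelled by the homotopy pullback of $B\to B\otimes B'\leftarrow B'$, and the fibre of the map from $A$ to this pullback is $f\otimes f'$. Consequently
\begin{equation}\label{tensor}
\begin{aligned}
\Msecat(p)\leq n&\iff f^{n+1}=0,\\
\Hsecat(p)\leq n&\iff f^{n+1}\text{ is a ghost}.
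\end{aligned}
\end{equation}

A point of $E$ gives a retraction of $\Q\to\Q\otimes A_{PL}(E)$, so $\Q\otimes f=0$. We say that an $A$-module has \emph{length at most $r$} if it has a filtration with $r$ subquotients, each quasi-isomorphic to a direct sum of suspensions of $\Q$. The following is a form of the well-known ghost lemma (see \cite{Christensen}).

\begin{lem}\label{length}
Let $f\colon I\to A$ satisfy $\Q\otimes f=0$. If $N$ has length at most $r$, then $N\otimes f^r=0$.
\end{lem}

\begin{proof}
The case $r=0$ is trivial. Otherwise take an exact triangle $N'\to N\to N''$ in which $N'$ has length at most $r-1$ and $N''\otimes f=0$. Then $N\otimes f$ factors through a map $\alpha\colon N\otimes I\to N'$. Hence $N\otimes f^r$ factors through $(N'\otimes f^{r-1})\circ(\alpha\otimes I^{\otimes(r-1)})$, which vanishes by induction.
\end{proof}

\subsection{Proof of the inequality in Theorem \ref{bound}}

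We may assume that $h=\Hsecat(p)$ and $k=\delta(X)$ are finite. Then $H^*(X)$ is finite dimensional.

We first reduce to the case where $E$ has finite type. Let $p_\alpha$ be the fibrations associated with the nonempty finite subcomplexes of a CW approximation of $E$. The homology of $\ast^h_XE$ is the direct limit of the homologies of the corresponding joins. Hence $\Hsecat(p_\alpha)\leq h$ for some $\alpha$. As $\Msecat(p)\leq\Msecat(p_\alpha)$, it suffices to treat $p_\alpha$.

Let $A$ be the minimal model of $X$, so that $A^1=0$. Choose $z\in H_n(X)$ such that $\cap\,z$ is bijective except in the degrees $i_1<\dots<i_k$. The class $z$ defines a map of $A$-modules
$$\phi\colon A\to s^{-n}\Hom(A,\Q)$$
that induces $\cap\,z$ up to sign. Let $\iota\colon F\to A$ be its fibre. The cohomology of $F$ is concentrated in the degrees $i_r$ and $i_r+1$, for $1\leq r\leq k$.

We claim that $F$ has length at most $k$. Let $F_{>j}$ be the sum of $F^{>j}$ and a complement of the cocycles in $F^j$. It is a submodule with cohomology $H^{>j}(F)$. In the filtration
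$$F\supset F_{>i_1+1}\supset\dots\supset F_{>i_k+1}$$
the last term is acyclic, and the $r$th subquotient has cohomology only in the degrees $i_r$ and $i_r+1$. By truncation on both sides, this subquotient is quasi-isomorphic to a module concentrated in these two degrees. Since $A^1=0$, the ideal $A^+$ acts trivially on such a module. This proves the claim.

We have $[N,s^{-n}\Hom(A,\Q)]=\Hom(H^n(N),\Q)$ for every module $N$. Since $f^{h+1}$ is a ghost, it follows that $\phi\circ f^{h+1}=0$. So $f^{h+1}=\iota\circ g$ for some $g$. By Lemma \ref{length},
$$f^{h+1+k}=\iota\circ(F\otimes f^k)\circ(g\otimes I^{\otimes k})=0 .$$
Thus $\Msecat(p)\leq h+k$ by \eqref{tensor}.\qed

\subsection{Proof of the optimality in Theorem \ref{bound}}

Put $n=h+k$ and $m=2h+k+1$. Let $S=\Q[x,y]$ with $|x|=|y|=2$, let $\mathfrak m=(x,y)$, and put
$$T=S/\mathfrak m^{n+1},\qquad L=s^{-2m}\Hom(S/\mathfrak m^{h+1},\Q),\qquad A=T\oplus L ,$$
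where $L^2=0$ and the differential is zero. Let $X$ be a finite simply connected complex with model $A$. The module $L$ lies in the $h+1$ even degrees from $2n+2$ to $2m$. The product $A^{2j}\times A^{2m-2j}\to A^{2m}=\Q$ is a perfect pairing unless $h<j\leq n$. Hence $\delta(X)\leq k$.

For $0\leq i\leq n$ put $\ell_i=x-iy$. Let $p$ be the disjoint union of the $n+1$ principal fibrations over $X$ classified by the $\ell_i\in H^2(X)$. Let $f_0$ be the fibre of the map of $T$-modules
$$T\to B_0=\prod_{i=0}^n(T\otimes_\Q\Lambda u_i),\qquad du_i=\ell_i .$$
The map $f$ associated with $p$ is $A\otimes_Tf_0$.

A polynomial of degree at most $n$ that is divisible by all the $\ell_i$ is zero. Hence $f_0$ is a ghost. As a map of $T$-modules, $f^{h+1}$ is the direct sum of $f_0^{h+1}$ and $L\otimes_Tf_0^{h+1}$. The first summand is a ghost. The second vanishes by Lemma \ref{length}, since $L$ has length at most $h+1$. Therefore $\Hsecat(p)\leq h$.

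We now show that $\Msecat(p)\geq n$. We may assume $n\geq1$. Since $T\otimes_Af^n=f_0^n$, it suffices to prove that $f_0^n\neq0$. Let $M$ be the derived tensor product $T\otimes^{\mathbf L}_S\mathfrak m^n$, and let $e\in H(M)$ be the class of $\ell_0\cdots\ell_n\in\mathfrak m^n$. For each $i$ we have $e\in\ell_iH(M)$. So $e$ vanishes in $H(M\otimes_TB_0)$, and it lies in the image of $H(M\otimes_Tf_0)$. Consequently $e^{\otimes n}$ lies in the image of $H(M^{\otimes n}\otimes_Tf_0^n)$. Multiplication defines a map
$$M^{\otimes n}\to\mathfrak m^{n^2}/\mathfrak m^{n^2+n+1}.$$
It sends $e^{\otimes n}$ to $(\ell_0\cdots\ell_n)^n$, a nonzero polynomial of degree $n^2+n$. Thus $e^{\otimes n}\neq0$, and $f_0^n\neq0$.

Altogether,
$$h+k\leq\Msecat(p)\leq\Hsecat(p)+\delta(X)\leq h+k .$$
It follows that $\Msecat(p)=h+k$, $\Hsecat(p)=h$, and $\delta(X)=k$.\qed

\section{Application to L.-S. category and topological complexity}\label{appl}

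Let $X$ be a simply connected CW complex of finite type. For the path fibration of $X$, the invariants $\Hsecat$ and $\Msecat$ are $e_0(X)$ and $\Mcat(X)$ \cite{FGKV,CKV}. By Hess' theorem \cite{Hess}, $\Mcat(X)$ is the rational category $\cat_0(X)$. For the fibration $X^{[0,1]}\to X\times X$, the two invariants are the lower bounds $\HTC(X)$ and $\MTC(X)$ of topological complexity. Theorem \ref{bound} gives:

\begin{cor}
One has
$$\cat_0(X)\leq e_0(X)+\delta(X)\quad\text{and}\quad \MTC(X)\leq\HTC(X)+\delta(X\times X).$$
\end{cor}

For Poincar\'e duality spaces both defects vanish, and one recovers the equalities of \cite{FHL} and \cite{CKV}. The optimality in Theorem \ref{bound} concerns general fibrations. We do not claim it for these two special ones.

\end{document}
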